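\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\asf}{{\mathsf a}}
\newcommand{\bsf}{{\mathsf b}}
\newcommand{\Bsf}{{\mathsf B}}
\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Ms}{\Msf_{\rm s}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Zb}{{\bf Z}}
\newcommand{\Sv}{{\bf S}}
\newcommand{\Pv}{{\bf P}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{The Memory-Load Tradeoff for Location-Based Content\\ under Arbitrary Cache Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the coded caching problem for location-based content, $\Ksf$ users lie on a ring and each has access to a cache of $\Msf$ files. A user may request one of $\bsf$ files of its own, or one of the $\asf$ files that it shares with either neighbour. Wan, Cheng, Kobayashi and Caire found the optimal worst-case load under uncoded cache placement. They bounded the unrestricted optimum within a factor of $2$ or $3$ and left its exact value open.
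We show that uncoded placement is strictly suboptimal whenever $\bsf<\asf$ and $\Ksf\geq4$: a coded placement with four subfiles per file achieves the memory-load point $(5\asf/4+\bsf,\Ksf/4)$. We then prove converse bounds for arbitrary placement and delivery. They show that the lower convex envelope of this point, $(0,\Ksf)$ and $(2\asf+\bsf,0)$ is the exact tradeoff if $\bsf\geq\asf$ and $3$ divides $\Ksf$, and also if $\bsf\geq2$, $\asf\geq4$ and $15$ divides $\Ksf$. For these $(\asf,\bsf)$ and all other $\Ksf$, the envelope is optimal within a factor of $1+O(1/\Ksf)$. For the remaining $(\asf,\bsf)$, it is exact when $\Msf\geq5\asf/4+\bsf$ and $3$ divides $\Ksf$. For every $(\asf,\bsf)$, the largest multiplicative loss of uncoded placement tends to $\max\{1,3\asf/(2\asf+\bsf)\}$ as $\Ksf$ grows.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A cache-aided network fills its memories before the requests are known, and serves the requests later with a broadcast that should be as short as possible. Maddah-Ali and Niesen (MAN)~\cite{MAN} showed that a suitable placement lets one coded transmission serve several users. When every user may request every file, the best worst-case load under \emph{uncoded} placement, in which caches hold plain library bits, is known~\cite{WTP,YMA}.

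Much less is known when a cache may hold an arbitrary function of the library. Storing sums of pieces of different files can lower the load~\cite{MAN,CFL,GV,VRJ}, although by a factor of at most about $2$~\cite{YMA2}. Exact results cover only special cases, such as two users~\cite{Tian} or restricted ranges of memory.

\paragraph*{Coded caching for location-based content}
Wan, Cheng, Kobayashi and Caire~\cite{WCKC} introduced a model for content, such as road maps, that is of interest only near a given place. A circular road consists of $\Ksf$ regions, each with one cache node and one user. Two adjacent regions have $\asf$ files in common, and each region has $\bsf$ further files. The main theorem of~\cite{WCKC} says that, under uncoded placement, it is optimal to share memory among the points $(0,\Ksf)$, $(\asf+\bsf,\frac{\Ksf-1}{2})$ and $(2\asf+\bsf,0)$. If $\bsf(\Ksf-1)\geq2\asf$, the middle point is not needed, and coded multicasting brings no gain. The optimal load without the restriction on the placement was left open in~\cite{WCKC}. It is the subject of this paper.

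\paragraph*{Relation to the existing works}
To our knowledge, the best previous bounds for this problem are those of~\cite{WCKC}, which are within a factor of $2$ for even $\Ksf$ and of $3$ for odd $\Ksf$. Other work on user-dependent demand sets treats two users~\cite{CW,CWP}, or gives converse bounds under uncoded placement for different patterns of overlap~\cite{BE,BE2}.

We use several known ideas. Caching sums across files goes back to~\cite{MAN,CFL}. Sending a user an unwanted subfile that helps it to decode a wanted one appears there and in~\cite{BE}. Our converse starts from the successive-decoding inequality of~\cite{YMA2,WBW} and uses symmetrization as in~\cite{Tian}. From~\cite{WCKC} we take the idea of traversing the ring in both directions and letting the last user request an unshared file. The converse of~\cite{WCKC} then counts subfiles, which has no meaning under coded placement. We instead group the users periodically and prove entropy inequalities for arcs of consecutive caches.

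\paragraph*{Our Contributions}
\begin{itemize}
\item We give a scheme with coded placement that achieves $(5\asf/4+\bsf,\Ksf/4)$. It beats every scheme with uncoded placement when $\bsf<\asf$ and $\Ksf\geq4$.
\item We prove matching converse bounds for arbitrary, possibly nonlinear, schemes (Theorem~\ref{thm:main}). When $15$ divides $\Ksf$, they give the whole tradeoff, except for the small-memory segment when $\bsf<\min\{\asf,2\}$ or $(\asf,\bsf)=(3,2)$. For these exceptions with $\asf\geq2$, Theorem~\ref{thm:remaining} gives a weaker bound.
\item For general $\Ksf$, we reduce the gap to $1+O(1/\Ksf)$, with the same exceptions. We also find the exact limiting loss of uncoded placement for all $(\asf,\bsf)$ (Theorem~\ref{thm:allK}).
\end{itemize}

\paragraph*{Paper Organization}
Section~\ref{sec:model} contains the model, the result of~\cite{WCKC} and some basic inequalities. Section~\ref{sec:results} states and proves the exact results. Section~\ref{sec:extension} treats arbitrary $\Ksf$, and Section~\ref{sec:conclusion} lists what remains open. Theorem~\ref{thm:remaining} is proved in the Appendix.

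\paragraph*{Notation Convention}
We write $[i:j]=\{i,\ldots,j\}$ and $[n]=[1:n]$. System parameters are in sans-serif, and $\oplus$ is bitwise addition modulo $2$. Indices of regions are taken modulo $\Ksf$. For a set $\Uc$ of regions, $\Uc+t=\{k+t:k\in\Uc\}$ and $Z_\Uc=(Z_k:k\in\Uc)$, and similarly for other variables. All entropies are divided by the file size.

\section{System Model and Related Results}
\label{sec:model}
\subsection{System Model}
Let $\Ksf\geq3$, $\asf\geq1$ and $\bsf\geq0$ be integers. In the $(\Ksf,\asf,\bsf)$ problem of~\cite{WCKC}, a server holds $\Nsf=\Ksf(\asf+\bsf)$ independent files, each of $\Bsf$ uniform bits. For $k\in[\Ksf]$ we denote by
\begin{itemize}
\item $S_k=(S_{k,1},\ldots,S_{k,\asf})$ the files \emph{shared} by regions $k$ and $k+1$;
\item $P_k=(P_{k,1},\ldots,P_{k,\bsf})$ the \emph{private} files of region $k$.
\end{itemize}
Let $\Sv=(S_1,\ldots,S_\Ksf)$ and $\Pv=(P_1,\ldots,P_\Ksf)$.

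\paragraph*{Cache Placement Phase}
Node $k$ stores $Z_k$, an arbitrary function of the whole library with at most $\Msf\Bsf$ bits. Let $\Zb=(Z_1,\ldots,Z_\Ksf)$.

\paragraph*{Delivery Phase}
User $k$ requests one file from $S_{k-1}$, $P_k$ or $S_k$. The requests are revealed to everyone, and the server broadcasts a message $X$ of at most $\Rsf\Bsf$ bits that depends on the library and the requests.

\paragraph*{Decoding}
User $k$ must recover its file from $(X,Z_k)$.

\paragraph*{Objective}
The optimal load $\Rsf^\star$ is the infimum of those $\Rsf$ for which all requests can be served, where $\Bsf$ may be arbitrarily large. If every $Z_k$ must be a subset of the library bits, the optimal load is denoted by $\Rsf^\star_{\rm u}$. Both vanish at $\Msf=2\asf+\bsf$, so we assume $0\leq\Msf\leq2\asf+\bsf$.

\subsection{The Optimal Load under Uncoded Cache Placement}
By~\cite[Theorem 1]{WCKC}, $\Rsf^\star_{\rm u}$ is the lower convex envelope of $(0,\Ksf)$, $(\asf+\bsf,\frac{\Ksf-1}{2})$ and $(2\asf+\bsf,0)$. In particular,
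\begin{align}
\Rsf^\star_{\rm u}=\min\left\{\frac{\Ksf-1}{2\asf},\frac{\Ksf}{2\asf+\bsf}\right\}(2\asf+\bsf-\Msf)\quad\text{for }\Msf\geq\asf+\bsf.
\label{eq:uncoded}
\end{align}
We use this result only for comparison.

\subsection{Basic Inequalities for Arbitrary Cache Placement}
\label{sub:basic}
Fix a scheme with memory $\Msf$ and load $\Rsf$, and define
\begin{align}
\gamma=1-\frac{\Rsf}{\Ksf},\qquad \mu=\frac{H(\Zb|\Sv)}{\Ksf},\qquad \pi=\frac{\mu}{\bsf},\qquad \Ms=\Msf-\mu .
\label{eq:parameters}
\end{align}
If $\bsf=0$, then $\mu=0$ and we put $\pi=1$. One may think of $\gamma$ as the saving per user, and of $\mu$ and $\Ms$ as the memory spent on private and on shared files. Since $H(\Zb,\Pv|\Sv)=\Ksf\bsf$, we have $H(\Pv|\Zb,\Sv)=\Ksf\bsf(1-\pi)$. Thus
\begin{align}
0\leq\pi\leq1,\qquad \Ms+\bsf\pi=\Msf .
\label{eq:memory}
\end{align}

Let $Q_1,\ldots,Q_q$ be disjoint collections of files, and let $T$ be any collection of files. The $Q_j$ are independent given $T$, so for every random variable $Y$,
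\begin{align}
\sum_{j\in[q]}I(Q_j;Y|T)\leq I(Q_1,\ldots,Q_q;Y|T).
\label{eq:super}
\end{align}
The $\Ksf$ rotations of a set $\Uc\subseteq[\Ksf]$ cover each region $|\Uc|$ times. Shearer's inequality~\cite{CGFS} therefore gives $\sum_tH(A_{\Uc+t}|C)\geq|\Uc|H(A_{[\Ksf]}|C)$ for any random variables $A_1,\ldots,A_\Ksf,C$. In particular,
\begin{align}
\frac1\Ksf\sum_{t\in[\Ksf]}H(Z_{\Uc+t}|\Sv)\geq|\Uc|\mu,\qquad
\frac1\Ksf\sum_{t\in[\Ksf]}H(P_{\Uc+t}|\Zb,\Sv)\geq|\Uc|\bsf(1-\pi).
\label{eq:shearer}
\end{align}

The first lemma adapts the successive-decoding bound of~\cite{YMA2,WBW}.

\begin{lem}
\label{lem:chain}
Partition the users into sets $\Uc_1,\ldots,\Uc_q,\Vc$, where $q\geq0$. Assign to each user outside $\Vc$ a shared file that it may request, and let $F_j$ be the files assigned to $\Uc_j$. Then
\begin{align*}
\Rsf\geq\sum_{j\in[q]}H(F_j|Z_{\Uc_1},\ldots,Z_{\Uc_j},F_1,\ldots,F_{j-1})+\frac1\bsf H(P_\Vc|\Zb,\Sv),
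\end{align*}
where the last term is read as $0$ if $\bsf=0$.
\end{lem}
\begin{IEEEproof}
Let $\bsf\geq1$ and fix $i\in[\bsf]$. Assign $P_{k,i}$ to each $k\in\Vc$, call these files $F_{q+1}$, and put $\Uc_{q+1}=\Vc$. Let $X$ be the broadcast for these requests, and let $C_j=(Z_{\Uc_1},F_1,\ldots,Z_{\Uc_j},F_j)$. Since $(X,Z_{\Uc_j})$ determines $F_j$,
\[
H(X|C_{j-1})\geq H(X|C_{j-1},Z_{\Uc_j})=H(F_j|C_{j-1},Z_{\Uc_j})+H(X|C_j).
\]
Hence $\Rsf\geq\sum_{j\in[q+1]}H(F_j|C_{j-1},Z_{\Uc_j})$. The last summand is at least $H(F_{q+1}|\Zb,\Sv)$, whose average over $i$ is at least $H(P_\Vc|\Zb,\Sv)/\bsf$. If $\bsf=0$, give $\Vc$ arbitrary requests and stop at $j=q$.
\end{IEEEproof}

\begin{lem}
\label{lem:pair}
Let $Z'$ and $Z''$ be collections of caches, and let $Q_0,Q_1,Q_2$ be disjoint collections of shared files. Then
\begin{align*}
I(Q_0;Z')+I(Q_0;Z'')+I(Q_1;Z',Z''|Q_0)+I(Q_2;Z',Z''|Q_0)\leq H(Z')+H(Z'')-H(Z',Z''|\Sv).
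\end{align*}
\end{lem}
\begin{IEEEproof}
By~\eqref{eq:super}, the last two terms on the left sum to at most
\[
I(\Sv;Z',Z''|Q_0)\leq H(Z'|Q_0)+H(Z''|Q_0)-H(Z',Z''|\Sv).
\]
Adding the first two terms gives the claim.
\end{IEEEproof}

\section{Main Results}
\label{sec:results}
Let $r(\Msf)$ be the lower convex envelope of $(0,1)$, $(\frac{5\asf}{4}+\bsf,\frac14)$ and $(2\asf+\bsf,0)$. Explicitly,
\begin{align}
r(\Msf)=\begin{cases}
1-\dfrac{\Msf}{2\asf+\bsf},&\text{if }\bsf\geq\asf;\\[2mm]
1-\dfrac{3\Msf}{5\asf+4\bsf},&\text{if }\bsf<\asf\text{ and }\Msf\leq\frac{5\asf}{4}+\bsf;\\[2mm]
\dfrac{2\asf+\bsf-\Msf}{3\asf},&\text{if }\bsf<\asf\text{ and }\Msf\geq\frac{5\asf}{4}+\bsf.
\end{cases}
\label{eq:r}
\end{align}

\begin{thm}
\label{thm:main}
For the $(\Ksf,\asf,\bsf)$ problem with arbitrary cache placement, $\Rsf^\star\leq\Ksf r(\Msf)$. Moreover,
\[
\Rsf^\star=\Ksf\, r(\Msf)
\]
in each of the following cases:
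\begin{enumerate}
\item $\bsf\geq\asf$, $3$ divides $\Ksf$, and $0\leq\Msf\leq2\asf+\bsf$;
\item $\bsf<\asf$, $3$ divides $\Ksf$, and $\frac{5\asf}{4}+\bsf\leq\Msf\leq2\asf+\bsf$;
\item $2\leq\bsf<\asf$, $\asf\geq4$, $15$ divides $\Ksf$, and $0\leq\Msf\leq2\asf+\bsf$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
{\it Achievability.}
Sending every requested file achieves $(0,\Ksf)$. Storing $(S_{k-1},P_k,S_k)$ at node $k$ achieves $(2\asf+\bsf,0)$. By memory sharing, it suffices to achieve $(\frac{5\asf}{4}+\bsf,\frac\Ksf4)$.

Split each shared file $S_{k,i}$ into quarters $S^1_{k,i},\ldots,S^4_{k,i}$. Node $k$ stores all of $P_k$ and, for each $i\in[\asf]$, the five blocks
\begin{align}
S^3_{k-1,i},\quad S^4_{k-1,i},\quad S^1_{k,i},\quad S^2_{k,i},\quad S^2_{k-1,i}\oplus S^3_{k,i}.
\label{eq:placement}
\end{align}
This takes memory $\frac{5\asf}{4}+\bsf$. Given the requests, associate with user $k$ two blocks of $\Bsf/4$ bits,
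\[
(A_k,B_k)=\begin{cases}
(S^1_{k-1,i},\,S^3_{k,i}),&\text{if it requests }S_{k-1,i};\\
(S^2_{k-1,i},\,S^4_{k,i}),&\text{if it requests }S_{k,i};\\
(0,0),&\text{if it requests a private file}.
\end{cases}
\]
In every case, $A_k$ is known at node $k-1$ and $B_k$ is known at node $k+1$. The server broadcasts
\[
X_k=B_k\oplus A_{k+1},\qquad k\in[\Ksf],
\]
so the load is $\Ksf/4$. User $k$ knows $B_{k-1}$ and $A_{k+1}$. It therefore obtains $A_k$ from $X_{k-1}$ and $B_k$ from $X_k$.

If user $k$ requests $S_{k-1,i}$, it lacks quarters $1$ and $2$. Quarter $1$ is $A_k$, and quarter $2$ is the sum of $B_k$ and the last block in~\eqref{eq:placement}. If it requests $S_{k,i}$, it lacks quarters $3$ and $4$. Quarter $4$ is $B_k$, and quarter $3$ is the sum of $A_k$ and the same cached block. A private file is read from the cache.

{\it Converse.}
We prove two linear inequalities in the quantities~\eqref{eq:parameters}. The first uses requests of period three around the ring and settles Cases 1 and 2 (Section~\ref{sec:three}). The second uses requests of period five. A weighted sum of the two settles Case 3 (Section~\ref{sec:five}).
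\end{IEEEproof}

\begin{rem}[Gain of coded placement]
\label{rem:gain}
The coded block in~\eqref{eq:placement} ensures that a user who requests a shared file needs one block known to each neighbour, on whichever side its file lies. So every transmission can serve two users. At $\Msf=\frac{5\asf}{4}+\bsf$, \eqref{eq:uncoded} gives
\begin{align}
\frac{\Rsf^\star_{\rm u}}{\Rsf^\star}\geq\min\left\{\frac{3(\Ksf-1)}{2\Ksf},\frac{3\asf}{2\asf+\bsf}\right\},
\label{eq:gain}
\end{align}
which exceeds $1$ whenever $\Ksf\geq4$ and $\bsf<\asf$. For instance, for $(\Ksf,\asf,\bsf)=(15,20,2)$ and $\Msf=27$, we have $\Rsf^\star=15/4$ and $\Rsf^\star_{\rm u}=75/14$. The bound~\eqref{eq:gain} does not change when $\asf$ and $\bsf$ are scaled together, so the gain persists for arbitrarily large libraries. \hfill$\square$
\end{rem}

The pairs $(\asf,\bsf)$ not covered by Cases 1 and 3 are $(3,2)$ and those with $\bsf<\min\{\asf,2\}$. For their small-memory segment we have the following bound, which differs from~\eqref{eq:r} only by a constant in the denominator. It is proved in the Appendix.

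\begin{thm}
\label{thm:remaining}
If $0\leq\bsf<\asf$, $\asf\geq2$ and $15$ divides $\Ksf$, then
\[
\Rsf^\star\geq\Ksf\left(1-\frac{3\Msf}{5\asf+4\bsf-5}\right).
\]
\end{thm}

\begin{rem}[Some condition on $\asf$ and $\bsf$ is necessary]
\label{rem:necessary}
For $(\asf,\bsf)=(1,0)$, a placement in the style of~\cite{CFL} beats $\Ksf r(\Msf)$. Split each file into $\Ksf$ parts, and let node $k$ store the sum of the $k$-th parts of $S_{k-1}$ and $S_k$. If at most $\Ksf-1$ distinct files are requested, send them. Otherwise each file is requested once. Send everything except, for each $k$, the $k$-th part of the file requested by user $k$. That user receives the other summand of its cached block and so decodes. Thus $\Rsf^\star\leq\Ksf-1<\Ksf-\frac35=\Ksf r(\Msf)$ at $\Msf=1/\Ksf$. \hfill$\square$
\end{rem}

\subsection{Converse Proof of Theorem~\ref{thm:main}: Cases 1 and 2}
\label{sec:three}
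The smallest instance already shows the idea.

\begin{example}[$(\Ksf,\asf,\bsf)=(3,1,0)$]
Let $X$ serve the requests $(S_1,S_2,S_3)$, and let $X'$ serve $(S_3,S_1,S_2)$. Each of $(X,Z_1)$ and $(X',Z_2)$ determines $S_1$, and together they determine all three files. By submodularity,
\[
2(\Rsf+\Msf)\geq H(X,Z_1)+H(X',Z_2)\geq H(S_1)+H(X,X',Z_1,Z_2)\geq4 .
\]
So $\Rsf\geq2-\Msf$, which equals $3r(\Msf)$ for $\Msf\geq5/4$. \hfill$\square$
\end{example}

In general we place such a pair of users in every block of three regions, and the other users request private files. We allow any $\Ksf\geq3$ here, for use in Section~\ref{sec:extension}. Let
\[
n=\lfloor\Ksf/3\rfloor,\qquad \Uc=\{1,4,\ldots,3n-2\},\qquad \Vc=[\Ksf]\setminus\big(\Uc\cup(\Uc+1)\big).
\]
The sets $\Uc-1$, $\Uc$ and $\Uc+1$ are disjoint, and $|\Vc|=\Ksf-2n$.

For $i\in[\asf]$, apply Lemma~\ref{lem:chain} with $(\Uc_1,\Uc_2)=(\Uc,\Uc+1)$, assigning $S_{k,i}$ to user $k$. Enlarge the conditioning in the second term to include all of $S_\Uc$, and sum over $i$. By subadditivity,
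\begin{align}
\asf\Rsf&\geq H(S_\Uc|Z_\Uc)+H(S_{\Uc+1}|Z_\Uc,Z_{\Uc+1},S_\Uc)+\frac\asf\bsf H(P_\Vc|\Zb,\Sv)\nonumber\\
&=2n\asf-I(S_\Uc;Z_\Uc)-I(S_{\Uc+1};Z_\Uc,Z_{\Uc+1}|S_\Uc)+\frac\asf\bsf H(P_\Vc|\Zb,\Sv).
\label{eq:forward}
\end{align}
The same steps with $(\Uc_1,\Uc_2)=(\Uc+1,\Uc)$, assigning $S_{k-1,i}$ to user $k$, give
\begin{align}
\asf\Rsf\geq2n\asf-I(S_\Uc;Z_{\Uc+1})-I(S_{\Uc-1};Z_\Uc,Z_{\Uc+1}|S_\Uc)+\frac\asf\bsf H(P_\Vc|\Zb,\Sv).
\label{eq:backward}
\end{align}
Add~\eqref{eq:forward} and~\eqref{eq:backward}, and use Lemma~\ref{lem:pair} with $(Q_0,Q_1,Q_2)=(S_\Uc,S_{\Uc+1},S_{\Uc-1})$:
\[
2\asf\Rsf\geq4n\asf-2n\Msf+H(Z_\Uc,Z_{\Uc+1}|\Sv)+\frac{2\asf}{\bsf}H(P_\Vc|\Zb,\Sv).
\]
This also holds for every rotation of $(\Uc,\Vc)$. Averaging over the rotations and using~\eqref{eq:shearer}, we get
\begin{align}
\asf\Rsf&\geq2n\asf-n\Msf+n\mu+\asf(\Ksf-2n)(1-\pi)\label{eq:three0}\\
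&=n(2\asf+\bsf-\Msf)+\big(\asf\Ksf-n(2\asf+\bsf)\big)(1-\pi).\label{eq:three1}
\end{align}

If $\asf\Ksf\geq n(2\asf+\bsf)$, the last term is nonnegative, so $\Rsf\geq\frac n\asf(2\asf+\bsf-\Msf)$. Otherwise $\bsf\geq1$, and Lemma~\ref{lem:chain} with $q=0$ gives $1-\pi\leq\Rsf/\Ksf$. Substituting this in~\eqref{eq:three1} gives $\Rsf\geq\frac{\Ksf}{2\asf+\bsf}(2\asf+\bsf-\Msf)$. Hence, for all $\Ksf\geq3$,
\begin{align}
\Rsf^\star\geq\min\left\{\frac{\lfloor\Ksf/3\rfloor}{\asf},\frac{\Ksf}{2\asf+\bsf}\right\}(2\asf+\bsf-\Msf).
\label{eq:general}
\end{align}
When $3$ divides $\Ksf$, the minimum equals $\Ksf/\max\{3\asf,2\asf+\bsf\}$. This proves Cases 1 and 2.

For later use, note that when $3$ divides $\Ksf$, inequality~\eqref{eq:three0} is the same as
\begin{align}
3\asf\gamma\leq\Ms+\asf\pi .
\label{eq:T}
\end{align}

\subsection{Converse Proof of Theorem~\ref{thm:main}: Case 3}
\label{sec:five}
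In view of Case 2, it remains to show that $(5\asf+4\bsf)\gamma\leq3\Msf$. We will prove that, if $5$ divides $\Ksf$, $\asf\geq4$ and $\bsf\geq1$, every scheme satisfies
\begin{align}
5\asf(\asf+2)\gamma\leq(3\asf+2)\Ms+5\asf\pi .
\label{eq:F}
\end{align}

\begin{example}[$(\Ksf,\asf,\bsf)=(15,4,2)$]
Here~\eqref{eq:T} reads $12\gamma\leq\Ms+4\pi$, and~\eqref{eq:F} reads $120\gamma\leq14\Ms+20\pi$. Four times the first plus the second gives $168\gamma\leq18(\Ms+2\pi)=18\Msf$. Hence $\Rsf\geq15(1-3\Msf/28)$, which is the line through the achievable points $(0,15)$ and $(7,15/4)$. \hfill$\square$
\end{example}

Steps 1--4 below prove~\eqref{eq:F}, and Step 5 combines it with~\eqref{eq:T}. Steps 1 and 2 hold for all $\asf\geq1$ and $\bsf\geq0$.

\paragraph*{Step 1. Reduction to a symmetric ring of five regions}
For each residue $c$ modulo $5$, regard $(Z_k:k\equiv c)$ as one cache. Likewise regard $(S_{k,i}:k\equiv c)$ as one file for each $i$, and $(P_{k,j}:k\equiv c)$ as one file for each $j$. Restricted to requests of period five, the given scheme is then a $(5,\asf,\bsf)$ scheme with file size $\Ksf\Bsf/5$, memory $\Msf$ and load $5\Rsf/\Ksf$. All four quantities in~\eqref{eq:parameters} are unchanged. So in Steps 2--4 we may take $\Ksf=5$ and $\Rsf=5-5\gamma$.

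Consider the group of relabellings of caches and files generated by the rotations, the reflection
\[
Z_k\mapsto Z_{-k},\qquad S_{k,i}\mapsto S_{-k-1,i},\qquad P_{k,j}\mapsto P_{-k,j},
\]
and the permutations of the files within any one $S_k$. These relabellings preserve the demand sets. In Steps 2--4, the entropy of a collection of caches and files means the \emph{average} of the entropies of its images under this group. Conditional entropies and mutual informations are averaged in the same way.

The Shannon inequalities and those of Section~\ref{sub:basic} are linear and hold for every image, so they hold for the averages. The averages are invariant under the group, and the quantities~\eqref{eq:parameters} are again unchanged. In particular, \eqref{eq:shearer} becomes
\begin{align}
H(Z_\Uc|\Sv)\geq|\Uc|\mu,\qquad H(P_\Uc|\Zb,\Sv)\geq|\Uc|\bsf(1-\pi).
\label{eq:symshearer}
\end{align}

\paragraph*{Step 2. An inequality for arcs of caches}
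Let $V_k=S_{k,1}$. For an arc $[i:j]$ of at most five regions, let
\[
Y_{[i:j]}=(Z_i,\ldots,Z_j,V_i,\ldots,V_{j-1}).
\]
This consists of the caches of the arc and one file from each shared collection inside it. For $\ell\in[5]$ define
\begin{align*}
g_\ell&=I(V_\ell;Y_{[1:\ell]}),& h_\ell&=H(Z_{[1:\ell]}|V_1,\ldots,V_{\ell-1}),\\
e_\ell&=I(S_\ell;Y_{[1:\ell]}),& u_\ell&=H(Z_{[1:\ell]}|V_1,\ldots,V_{\ell-1},S_\ell).
\end{align*}
Permuting the files of $S_\ell$ fixes $Y_{[1:\ell]}$, so~\eqref{eq:super} and the independence of the files give
\begin{align}
\asf g_\ell\leq e_\ell=h_\ell-u_\ell .
\label{eq:ge}
\end{align}
By rotation and reflection, every arc $[i:j]$ of $\ell$ regions satisfies
\begin{align}
H(Y_{[i:j]}|S_j)=H(Y_{[i:j]}|S_{i-1})=u_\ell+\ell-1 .
\label{eq:arc}
\end{align}
Lemma~\ref{lem:chain}, with users $1,\ldots,5$ in this order and $V_k$ assigned to user $k$, gives $\Rsf\geq\sum_\ell(1-g_\ell)$. That is,
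\begin{align}
5\gamma\leq g_1+g_2+g_3+g_4+g_5 .
\label{eq:A}
\end{align}
Let
\[
s=I(Z_1;Y_{[2:4]}|S_1)=I(Y_{[1:3]};Z_4|S_3)\geq0,
\]
where the two expressions agree by reflection. We claim that
\begin{align}
e_1+e_2+e_3+e_4+e_5\leq3\Ms-2g_1+g_5-\frac s2 .
\label{eq:key}
\end{align}

We need two facts. First, for $\Uc\subseteq[5]$ and a collection $T$ of shared files, \eqref{eq:super} gives $\sum_kI(S_k;Z_\Uc|T)\leq H(Z_\Uc|T)-H(Z_\Uc|\Sv)$. By~\eqref{eq:symshearer}, this implies
\begin{align}
\sum_{k\in[5]}H(Z_\Uc|T,S_k)\geq4H(Z_\Uc|T)+|\Uc|\mu .
\label{eq:han}
\end{align}
Second, for $1\leq k<\ell\leq4$, cutting the arc $[1:\ell]$ at $S_k$ and using~\eqref{eq:arc} gives
\begin{align}
H(Z_{[1:\ell]}|V_1,\ldots,V_{\ell-1},S_k)&=H(Y_{[1:k]},Y_{[k+1:\ell]}|S_k)-(\ell-2)\nonumber\\
&=u_k+u_{\ell-k}-I(Y_{[1:k]};Y_{[k+1:\ell]}|S_k).
\label{eq:cut}
\end{align}
We now apply~\eqref{eq:han} to arcs of three, four and five regions.

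\emph{Three regions.} Take $\Uc=[3]$ and $T=(V_1,V_2)$. The terms $k=1,2$ are each at most $u_1+u_2$ by~\eqref{eq:cut}. The terms $k=3,5$ equal $u_3$. For $k=4$, note that $Y_{[0:3]}$ and $Y_{[1:4]}$ both contain $Y_{[1:3]}$, and together they form $Y_{[0:4]}$. By submodularity,
\[
H(Y_{[1:3]}|S_4)\leq H(Y_{[0:3]}|S_4)+H(Y_{[1:4]}|S_4)-H(Y_{[0:4]}|S_4)=2(u_4+3)-(u_5+4),
\]
where we used~\eqref{eq:arc} and $S_{-1}=S_4$. The term $k=4$ equals $H(Y_{[1:3]}|S_4)-2$, so it is at most $2u_4-u_5$. Therefore
\begin{align}
2(u_1+u_2+u_3+u_4)-u_5\geq4h_3+3\mu .
\label{eq:W3}
\end{align}

\emph{Four regions.} Take $\Uc=[4]$ and $T=(V_1,V_2,V_3)$. By~\eqref{eq:cut}, the terms $k=1,3$ each equal $u_1+u_3-s$, and the term $k=2$ is at most $2u_2$. The terms $k=4,5$ equal $u_4$. Therefore
\begin{align}
2(u_1+u_2+u_3+u_4)-2s\geq4h_4+4\mu .
\label{eq:W4}
\end{align}

\emph{Five regions.} Take $\Uc=[5]$ and $T=(V_1,\ldots,V_5)$. All five terms equal $u_5$, and $H(\Zb|T)=h_5-g_5$. Therefore
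\begin{align}
5u_5\geq4(h_5-g_5)+5\mu .
\label{eq:W5}
\end{align}

Adding~\eqref{eq:W3}--\eqref{eq:W5} and dividing by $4$ gives
\[
u_1+\cdots+u_5\geq h_3+h_4+h_5-g_5+3\mu+\frac s2 .
\]
Since $e_\ell=h_\ell-u_\ell$, it follows that $\sum_\ell e_\ell\leq h_1+h_2+g_5-3\mu-s/2$. Finally, $h_1\leq\Msf$ and
\[
h_2\leq H(Z_1|V_1)+H(Z_2|V_1)=2(h_1-g_1)\leq2\Msf-2g_1 .
\]
This proves~\eqref{eq:key}.

\paragraph*{Step 3. Eliminating $g_5$}
From now on let $\bsf\geq1$. Apply Lemma~\ref{lem:chain} as for~\eqref{eq:A}, but with $\Vc=\{5\}$. By~\eqref{eq:symshearer},
\begin{align}
5\gamma\leq g_1+g_2+g_3+g_4+\pi .
\label{eq:B}
\end{align}
Take $(\asf-1)\times\eqref{eq:A}+\eqref{eq:B}$, and then use~\eqref{eq:ge} and~\eqref{eq:key}:
\begin{align}
5\asf\gamma\leq\sum_{\ell\in[5]}\asf g_\ell-g_5+\pi\leq3\Ms-2g_1-\frac s2+\pi .
\label{eq:I}
\end{align}

\paragraph*{Step 4. Eliminating $g_1$}
Apply Lemma~\ref{lem:chain} to users $1,2,4$ in this order. Assign to them $V_1,V_2,V_3$, respectively, and take $\Vc=\{3,5\}$. With $Y'=(Z_1,Z_2,V_1,V_2)$ and $g'=I(V_3;Y',Z_4)$, we get
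\begin{align}
5\gamma\leq g_1+g_2+g'+2\pi .
\label{eq:C}
\end{align}
As in~\eqref{eq:ge}, $\asf g'\leq I(S_3;Y',Z_4)$. Also $I(S_3;Z_4)=e_1$ by symmetry. Hence
\begin{align}
\asf g'&\leq e_1+I(S_3;Y'|Z_4)\leq e_1+I(S_3,Z_4;Y')\nonumber\\
&=e_1+I(S_3;Y')+I(Z_4;Y'|S_3)\leq e_1+I(S_3;Y')+s,
\label{eq:gprime}
\end{align}
where the last step holds because $Y'$ is part of $Y_{[1:3]}$. Enlarging $V_1$ to $S_1$ and $V_2$ to $S_2$, and using the independence of the files, we have
\begin{align}
e_2+I(S_3;Y')\leq I(S_2;Z_1,Z_2|S_1)+I(S_3;Z_1,Z_2|S_1,S_2)=I(S_2,S_3;Z_1,Z_2|S_1).
\label{eq:enlarge}
\end{align}
The reflection that exchanges nodes $1$ and $2$ fixes $S_1$ and maps $(S_2,S_3)$ to $(S_5,S_4)$. Use Lemma~\ref{lem:pair} with $Z'=Z_1$, $Z''=Z_2$, $Q_0=S_1$, $Q_1=(S_2,S_3)$ and $Q_2=(S_5,S_4)$. Together with~\eqref{eq:symshearer}, it gives
\begin{align}
e_1+I(S_2,S_3;Z_1,Z_2|S_1)\leq\Msf-\mu=\Ms .
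\label{eq:pair5}
\end{align}
From $\asf g_2\leq e_2$ and~\eqref{eq:gprime}--\eqref{eq:pair5} we obtain $\asf(g_2+g')\leq\Ms+s$. So~\eqref{eq:C} implies
\begin{align}
5\gamma\leq g_1+\frac{\Ms+s}{\asf}+2\pi .
\label{eq:II}
\end{align}
Now $\eqref{eq:I}+2\times\eqref{eq:II}$ is
\[
5(\asf+2)\gamma\leq\left(3+\frac2\asf\right)\Ms+5\pi+\left(\frac2\asf-\frac12\right)s .
\]
For $\asf\geq4$ the last term is at most $0$. Multiplying by $\asf$ proves~\eqref{eq:F}.

\paragraph*{Step 5. Combining the two periods}
Return to the original ring. Since $15$ divides $\Ksf$, both~\eqref{eq:T} and~\eqref{eq:F} hold, with the same $\gamma$, $\Ms$ and $\pi$. Let
\[
\alpha=\asf-\bsf,\qquad \beta=3\asf\bsf+2\bsf-5\asf .
\]
Both are positive because $2\leq\bsf<\asf$. Direct expansion shows that
\begin{align*}
5\asf(\asf+2)\alpha+3\asf\beta&=\asf(\asf-1)(5\asf+4\bsf),\\
(3\asf+2)\alpha+\beta&=3\asf(\asf-1),\\
5\asf\alpha+\asf\beta&=3\asf(\asf-1)\bsf .
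\end{align*}
Thus $\alpha\times\eqref{eq:F}+\beta\times\eqref{eq:T}$, divided by $\asf(\asf-1)$, gives
\[
(5\asf+4\bsf)\gamma\leq3(\Ms+\bsf\pi)=3\Msf .
\]
Hence $\Rsf^\star\geq\Ksf\big(1-\frac{3\Msf}{5\asf+4\bsf}\big)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Extension to an Arbitrary Number of Regions}
\label{sec:extension}
Without the divisibility conditions, the bounds lose only the load of a bounded number of users.

\begin{thm}
\label{thm:allK}
For the $(\Ksf,\asf,\bsf)$ problem with any $\Ksf\geq3$, the following hold.
\begin{enumerate}
\item If $\bsf\geq\asf$, or if $\bsf\geq2$ and $\asf\geq4$, then for all $\Msf$,
\begin{align}
(\Ksf-16)\,r(\Msf)\leq\Rsf^\star\leq\Ksf\,r(\Msf).
\label{eq:sandwich}
\end{align}
In particular, $\Rsf^\star/\Ksf\to r(\Msf)$ as $\Ksf\to\infty$. For all other $(\asf,\bsf)$, the same holds when $\Msf\geq\frac{5\asf}{4}+\bsf$.
\item If $\lfloor\Ksf/3\rfloor(2\asf+\bsf)\geq\asf\Ksf$, then $\Rsf^\star=\Rsf^\star_{\rm u}=\Ksf\big(1-\frac{\Msf}{2\asf+\bsf}\big)$ for all $\Msf$. This covers every $\Ksf$ if $\bsf\geq3\asf$, and every $\Ksf\geq\frac{2(2\asf+\bsf)}{\bsf-\asf}$ if $\bsf>\asf$.
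\item For all $\asf$, $\bsf$ and $\Msf$, we have $\Rsf^\star_{\rm u}\leq\frac{\Ksf}{2\lfloor\Ksf/3\rfloor}\Rsf^\star$. Moreover,
\begin{align}
\lim_{\Ksf\to\infty}\ \sup_{0\leq\Msf<2\asf+\bsf}\frac{\Rsf^\star_{\rm u}}{\Rsf^\star}=\max\left\{1,\frac{3\asf}{2\asf+\bsf}\right\}.
\label{eq:limit}
\end{align}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $\delta=1-\frac{\Msf}{2\asf+\bsf}$. A user can be served on its own with load $\delta$, by caching an equal fraction of each file that it may request. Hence $\Rsf^\star\leq\Rsf^\star_{\rm u}\leq\Ksf\delta$.

1) The upper bound is in Theorem~\ref{thm:main}. The lower bound is trivial for $\Ksf\leq16$, and follows from Theorem~\ref{thm:main} if $15$ divides $\Ksf$. Otherwise let $\Ksf'=15\lfloor\Ksf/15\rfloor$, so that $\Ksf-14\leq\Ksf'<\Ksf$.

From a scheme with load $\Rsf$ for $\Ksf$ regions we build one for $\Ksf'$ regions. Users $1,\ldots,\Ksf'-1$ of the smaller ring request only from $S_0,\ldots,S_{\Ksf'-1}$ and $P_1,\ldots,P_{\Ksf'-1}$. These collections are distinct in both rings. Identify them, set all other files of the larger ring to zero, and fix the requests of its other users arbitrarily. The given scheme then serves users $1,\ldots,\Ksf'-1$. Serve user $\Ksf'$ on its own.

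By Theorem~\ref{thm:main}, $\Rsf+\delta\geq\Ksf'r(\Msf)$. By~\eqref{eq:r}, $r(\Msf)\geq(2\asf+\bsf-\Msf)/\max\{3\asf,2\asf+\bsf\}\geq2\delta/3$. Thus $\Rsf\geq(\Ksf'-\frac32)r(\Msf)\geq(\Ksf-16)r(\Msf)$.

2) Under the stated condition, \eqref{eq:general} reads $\Rsf^\star\geq\Ksf\delta$. The two sufficient conditions follow from $\lfloor\Ksf/3\rfloor\geq\Ksf/5$ and $\lfloor\Ksf/3\rfloor\geq(\Ksf-2)/3$, respectively.

3) For $\Msf<2\asf+\bsf$, \eqref{eq:general} and $\Rsf^\star_{\rm u}\leq\Ksf\delta$ give
\[
1\leq\frac{\Rsf^\star_{\rm u}}{\Rsf^\star}\leq\max\left\{1,\frac{\asf\Ksf}{\lfloor\Ksf/3\rfloor(2\asf+\bsf)}\right\}\leq\frac{\Ksf}{2\lfloor\Ksf/3\rfloor}.
\]
Letting $\Ksf\to\infty$ here and in~\eqref{eq:gain} proves~\eqref{eq:limit}.
\end{IEEEproof}

\begin{rem}
In~\cite[Theorem 2]{WCKC}, the ratio $\Rsf^\star_{\rm u}/\Rsf^\star$ is bounded by $2$ for even $\Ksf$ and by $3$ for odd $\Ksf$. The factor in Theorem~\ref{thm:allK} is $5/2$ for $\Ksf=5$ and at most $2$ for every other $\Ksf$. It equals $3/2$ when $3$ divides $\Ksf$. By~\eqref{eq:limit} with $\bsf=0$, no smaller constant holds for all such $\Ksf$. \hfill$\square$
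\end{rem}

\section{Conclusions}
\label{sec:conclusion}
On a long ring, coded placement helps exactly when $\bsf<\asf$. It then lowers the load by a factor of up to $3\asf/(2\asf+\bsf)$, using four subfiles per file and caches that involve only local files. Converse bounds based on requests of periods three and five show that this scheme is exactly optimal in the cases listed in Theorem~\ref{thm:main}.

Two questions remain open. We do not know whether the divisibility conditions can be dropped for large $\Ksf$; without them we have the bounds of Theorem~\ref{thm:allK}. We have also not determined the tradeoff for $\Msf<5\asf/4+\bsf$ when $\bsf<\min\{\asf,2\}$ or $(\asf,\bsf)=(3,2)$. Remark~\ref{rem:necessary} shows that it differs from $\Ksf r(\Msf)$ at least for $(\asf,\bsf)=(1,0)$.

\appendices
\section{Proof of Theorem~\ref{thm:remaining}}
Steps 1 and 2 of Section~\ref{sec:five} hold for all $\asf\geq1$ and $\bsf\geq0$. By~\eqref{eq:A}, \eqref{eq:ge}, \eqref{eq:key} and the nonnegativity of $g_\ell$ and $s$,
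\begin{align}
5(\asf-1)\gamma\leq(\asf-1)\sum_{\ell\in[5]}g_\ell\leq\sum_{\ell\in[5]}e_\ell-g_5\leq3\Ms .
\label{eq:weak}
\end{align}
Take $\frac{\asf-\bsf}{\asf}\times\eqref{eq:weak}+\frac{3\bsf}{\asf}\times\eqref{eq:T}$. By~\eqref{eq:memory}, this gives
\[
\left(5\asf+4\bsf-\frac{5(\asf-\bsf)}{\asf}\right)\gamma\leq3\Ms+3\bsf\pi=3\Msf .
\]
The coefficient of $\gamma$ is at least $5\asf+4\bsf-5>0$. Hence $\gamma\leq3\Msf/(5\asf+4\bsf-5)$, which is the claim.

\end{document}
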